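\documentclass[a4paper,12pt,twoside,leqno,final]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\bmoa}{{\rm BMOA}}
\newcommand{\Al}{A^\alpha}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\renewcommand{\th}{\theta}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\title[Nonideal ideals via Taylor polynomials]
{Nonideal ideals in Lipschitz algebras\\ via Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

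\begin{abstract}
Dyakonov determined when the ideals $\{f\in\Al:fB^k\in\Al\}$, where $B$ is an $\Al$-interpolating Blaschke product, are distinct and admit no description in terms of $|f|$. We give a short, self-contained proof of his theorem. Taylor's formula, Cauchy's estimates and Harnack's inequality take the place of $H^p$ duality, Carleson contours and the geometry of interpolating sets. The same lemmas lead to his companion theorems for the algebras $H^\infty_N$.
\end{abstract}

\maketitle

\section{Introduction and results}

Write $\D$ for the open unit disk, $\T$ for its boundary, and $H^\infty$ for the bounded analytic functions on $\D$. Given an integer $n\ge0$ and a number $\al$ with $n<\al\le n+1$, let $X=X_\al$ be the Banach space of analytic functions on $\D$ for which
$$\|f\|:=\|f\|_\infty+\sup_{z\in\D}\,(1-|z|)^{n+1-\al}|f^{(n+1)}(z)|<\infty.$$
For $\al<n+1$ this is the analytic {\it Lipschitz algebra} $\Al$. For $\al=n+1$ it is $H^\infty_{n+1}=\{f:f^{(n+1)}\in H^\infty\}$.

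Let $B$ be a Blaschke product with simple zeros $z_1,z_2,\dots$, and put
$$\J_k:=\{f\in X:\,fB^k\in X\},\qquad d_j:=\inf_{l\ne j}|z_j-z_l|.$$
Each $\J_k$ is an ideal of the algebra $X$. A subspace $Y\subset X$ is called {\it ideal} (an adjective this time) if $f\in Y$, $g\in X$ and $|g|\le|f|$ on $\D$ together imply $g\in Y$. Otherwise it is {\it nonideal}. Shirokov \cite{Shi1,Shi2} found that, for $\al>1$, the space $\J_1$ can be nonideal and different from $\J_2$.

Our subject is the following theorem of Dyakonov \cite[Theorem 1.1]{D}, part of which goes back to \cite{DScand}. The definition of an $\Al$-interpolating Blaschke product is recalled in Section 2.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $n<\al<n+1$, so that $X=\Al$, and let $B$ be $\Al$-interpolating. Then the following five statements are equivalent.

\smallskip{\rm (i)} Each of $\J_1,\dots,\J_n$ is nonideal.

\smallskip{\rm (ii)} $\J_1\supsetneq\J_2\supsetneq\dots\supsetneq\J_{n+1}$.

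\smallskip{\rm (iii)} $\J_n$ is nonideal.

\smallskip{\rm (iv)} $\J_n\ne\J_{n+1}$.

\smallskip{\rm (v)} $\sup_j d_j/(1-|z_j|)=\infty$.
\end{thm}

The proof in \cite{D} has three outside ingredients. One is the theorem of Havin \cite{H} and Shamoyan \cite{Sha} on division by inner factors. Another is Dyn'kin's theory of $\Al$-interpolating sets \cite{Dyn1}, which shows that $\{z_j\}$ is interpolating for $H^\infty$ and thereby locates the set where $|B|$ is small. The principal one is the criterion below, taken from \cite{DSpb,DAmer}. For an inner function $\th$ and $0<\eps<1$, we write $\Om(\th,\eps):=\{z\in\D:|\th(z)|<\eps\}$.

\begin{tha}
Let $f\in\Al$, let $\th$ be inner, and let $m>\al$ be an integer. Then $f\th^m\in\Al$ if and only if $f(z)=O((1-|z|)^\al)$ on $\Om(\th,\eps)$ for some $\eps$. In that case $f\th^k\in\Al$ for every $k\in\N$.
\end{tha}

Theorem A is proved by means of the duality between $\Al$ and $H^{1/(1+\al)}$, Hankel operators on model subspaces, and Carleson contours; see the exposition in \cite[Section 2]{DSurv}. Dyn'kin \cite{Dyn2} gave a second proof by pseudoanalytic extension. For $0<\al<1$, see also Pavlovi\'c's elementary approach \cite{P} to the description of $\Al$ in terms of moduli.

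We assume none of these results. Our argument rests on the quantity
\begin{equation}\label{eq:M}
M_f(w):=\sup_{\ze\in\D}\frac{|f(\ze)|}{|1-\bar w\ze|^\al},\qquad w\in\D,
\end{equation}
which is monotone in $|f|$ and is unchanged when $f$ is multiplied by an inner function. We show that a bound for $M_f$ spreads from the zeros of an inner factor $\th$ to a whole set $\Om(\th,\eps)$, and that a bound on that set keeps $f\th$ smooth. The proof of Theorem \ref{thm:main} is complete at the end of Section 4. It shows, in addition, that (iv) implies (v) without any interpolation hypothesis on $B$.

Since these two steps allow $\al=n+1$, we also recover Theorems 1.2 and 1.3 of \cite{D}.

\begin{thm}\label{thm:int}
Let $n\ge1$ and $X=H^\infty_{n+1}$, and let $B$ be $H^\infty_1$-interpolating. Then {\rm(i)}, {\rm(iii)}, {\rm(iv)} and {\rm(v)} are equivalent to each other and to

\smallskip{\rm (ii$'$)} $\J_k\not\subset\J_{k+1}$ for $k=1,\dots,n$.
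\end{thm}

The ideals $\J_k$ of $H^\infty_{n+1}$ are nested, because division by an inner factor preserves this algebra \cite{Shi1}. Thus (ii$'$) is the same as (ii). Our proofs make no use of this fact.

\begin{thm}\label{thm:fact}
Let $m\ge N\ge1$ be integers, let $f\in H^\infty_N$, and let $\th$ be inner. Then the following four statements are equivalent.

\smallskip{\rm (a)} $f\th^m\in H^\infty_N$.

\smallskip{\rm (b)} $f\th^k\in H^\infty_N$ for every $k\in\N$.

\smallskip{\rm (c)} $(f\th^k)^{(N)}\in\bmoa$ for every $k\in\N$.

\smallskip{\rm (d)} $f(z)=O((1-|z|)^N)$ on $\Om(\th,\eps)$ for some $\eps\in(0,1)$.
\end{thm}

Several of the devices below have earlier sources. In Section 4, the estimate of the $n$th Taylor coefficient, the choice of interpolation data, and the passage from one function to all the $\J_k$ follow \cite{D}. Lemma \ref{lem:div} is the Havin--Shamoyan theorem, whose short proof we include. Comparison with Taylor polynomials is a basic technique of \cite{Shi1,Shi2}. Reflection of $\th$ off a level set occurs in \cite{Dyn2}, and bounds for derivatives in terms of the distance to a level set occur in Baranov's Bernstein inequalities \cite{B}. The function $G$ in Section 5 is modeled on the classical constructions of Carleson \cite{C} and Taylor and Williams \cite{TW}. The simplification comes from combining \eqref{eq:M} with Lemmas \ref{lem:spread} and \ref{lem:mult}.

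\section{Preliminaries on Taylor polynomials and interpolation}

We write $\Delta(w,r)$ for the open disk with center $w$ and radius $r$, and $T_wf$ for the Taylor polynomial of $f$ of degree $n$ at $w$. The letters $c$ and $C$ denote positive constants. If $f\in X$, then $f^{(n)}$ satisfies a Lipschitz condition of order $\al-n$ (Hardy and Littlewood). Hence
\begin{equation}\label{eq:taylor}
|f(\ze)-T_wf(\ze)|\le C\|f\|\,|\ze-w|^\al,\qquad \ze,w\in\D.
\end{equation}
We shall often use, without comment, the inequalities
$$\max(1-|w|,\,|\ze-w|)\le|1-\bar w\ze|\le2(1-|w|)+|\ze-w|.$$

For $f\in H^\infty$, the number $M_f(w)$ is the norm of the $H^\infty$ function $\ze\mapsto f(\ze)(1-\bar w\ze)^{-\al}$. It is therefore finite, and
\begin{equation}\label{eq:inv}
M_{f\th}=M_f\quad\text{for every inner function }\th.
\end{equation}

Let $B$ have simple zeros $z_j$, and let $E$ be the closure of $\{z_j\}$. As in \cite[Section 2]{D}, we call $B$ {\it $\Al$-interpolating} ($n<\al<n+1$) if, whenever functions $\ph_0,\dots,\ph_n$ on $E$ satisfy
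\begin{equation}\label{eq:jet}
\Big|\ph_s(z)-\sum_{i=0}^{n-s}\frac{\ph_{s+i}(w)}{i!}(z-w)^i\Big|\le C|z-w|^{\al-s}
\qquad(z,w\in E,\ 0\le s\le n),
\end{equation}
there is $g\in\Al$ with $g^{(s)}|_E=\ph_s$ for $0\le s\le n$. We call $B$ {\it $H^\infty_1$-interpolating} if every Lipschitz function on $E$ is the restriction of a function in $H^\infty_1$.

\section{Some lemmas}

In this section $0\le n<\al\le n+1$, and $\th$ is a nonconstant inner function. The constants depend only on $\al$ and on the parameters shown as subscripts.

\begin{lem}\label{lem:local}
Let $g\in X$, $w\in\D$, $t=1-|w|$ and $0<\kappa<1$. Then
$$M_g(w)\le C\|g\|+C_\kappa\,t^{-\al}\sup_{\Delta(w,\kappa t)}|g|.$$
\end{lem}

\begin{proof}
Let $S$ be the supremum on the right. By Cauchy's estimates,
$$|T_wg(\ze)|\le S\sum_{s=0}^n\Big(\frac{|\ze-w|}{\kappa t}\Big)^s\le C_\kappa S\Big(\frac{|1-\bar w\ze|}{t}\Big)^\al,\qquad\ze\in\D.$$
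The remainder $g-T_wg$ is controlled by \eqref{eq:taylor}.
\end{proof}

\begin{lem}\label{lem:spread}
There is $\eps_\al\in(0,1)$, depending only on $\al$, with the following property. If $g=f\th\in X$ with $f\in H^\infty$, and $M_g\le K$ at the zeros of $\th$, then $M_g\le C(\|g\|+K)$ on $\Om(\th,\eps_\al)$.
\end{lem}

\begin{proof}
Let $w\in\Om(\th,\eps)$ and $t=1-|w|$. If $\th$ has a zero $a$ in $\Delta(w,t/2)$, then $|1-\bar a\ze|\le2|1-\bar w\ze|$ on $\D$, so $M_g(w)\le2^\al K$.

Otherwise $-\log|\th|$ is positive and harmonic in $\Delta(w,t/2)$, and Harnack's inequality gives $|\th|\le\eps^{1/3}$ on $\Delta(w,t/4)$. On this last disk, by \eqref{eq:inv},
$$|g|=|\th||f|\le\eps^{1/3}(3t)^\al M_f(w)=\eps^{1/3}(3t)^\al M_g(w).$$
Lemma \ref{lem:local} now yields
$$M_g(w)\le C\|g\|+C\eps^{1/3}M_g(w).$$
Since $M_g(w)$ is finite, it suffices to choose $\eps=\eps_\al$ with $C\eps^{1/3}\le1/2$.
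\end{proof}

\begin{lem}\label{lem:mult}
Let $0<\eps<1$. If $f\in X$ and $M_f\le K$ on $\Om(\th,\eps)$, then $f\th\in X$ and $\|f\th\|\le C_\eps(\|f\|+K)$.
\end{lem}

\begin{proof}
Write $\Om=\Om(\th,\eps)$, fix $z\in\D$, and put
$$P:=T_zf,\qquad r:=\inf_{w\in\Om}|1-\bar wz|,$$
so that $1-|z|\le r\le2$. We bound both $P$ and $\th$ on the full disk $\Delta(z,r)$.

The hypothesis gives $|f(\ze)|\le K(r+|\ze-z|)^\al$ on $\D$. By \eqref{eq:taylor},
\begin{equation}\label{eq:P}
|P|\le C(\|f\|+K)\,r^\al
\end{equation}
on $\D\cap\Delta(z,r)$. This set contains the disk $\Delta((1-r/2)z,\,r/2)$. As $\deg P\le n$, the bound \eqref{eq:P} persists, with a larger $C$, on the concentric disk of radius $3r/2$, and hence on $\Delta(z,r)$.

If $|\ze|\ge1$ and $|\ze-z|<r$, then the point $w=1/\bar\ze$ satisfies $|1-\bar wz|=|\ze-z|/|\ze|<r$, so it lies outside the closure of $\Om$. An inner function continues analytically, by $\th(\ze)=1/\overline{\th(1/\bar\ze)}$, across any arc of $\T$ near which it is bounded away from zero \cite[Chapter II, \S6]{G}. (For a Blaschke product this is just the convergence of the product.) Thus $\th$ is analytic in $\Delta(z,r)$, and $|\th|\le1/\eps$ there.

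Cauchy's estimate on $\Delta(z,r)$ gives
$$|(P\th)^{(n+1)}(z)|\le C_\eps(\|f\|+K)\,r^{\al-n-1}\le C_\eps(\|f\|+K)(1-|z|)^{\al-n-1}.$$
Finally, $f-P$ vanishes to order at least $n+1$ at $z$, whence
$$(f\th)^{(n+1)}(z)=(P\th)^{(n+1)}(z)+f^{(n+1)}(z)\,\th(z).$$
The lemma follows.
\end{proof}

Let $\F_\th$ be the set of those $f\in X$ for which $M_f$ is bounded on $\Om(\th,\eps_\al)$. By its very definition, $\F_\th$ is an ideal subspace of $X$.

\begin{cor}\label{cor:F}
Let $f\in X$.

\smallskip{\rm (1)} If $f\in\F_\th$, then $f\th^k\in X$ for all $k\in\N$.

\smallskip{\rm (2)} If $f\th^k\in X$ for some $k\ge1$ and $M_f$ is bounded on the zeros of $\th$, then $f\in\F_\th$.

\smallskip{\rm (3)} If $f\th^k\in X$ for some $k\ge n+1$, then $f\in\F_\th$.
\end{cor}

\begin{proof}
In view of \eqref{eq:inv}, part (1) follows by iterating Lemma \ref{lem:mult}, and part (2) is Lemma \ref{lem:spread} for $g=f\th^k$. In (3), we have $T_a(f\th^k)=0$ at each zero $a$ of $\th$. So \eqref{eq:taylor} gives $M_f(a)\le C\|f\th^k\|$, and (2) applies.
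\end{proof}

\begin{lem}\label{lem:div}
Let $\al<n+1$. If $f\in H^\infty$ and $g=f\th\in X$, then $f\in X$.
\end{lem}

\begin{proof}
For $z\in\D$, we have
$$f^{(n+1)}(z)=\frac{(n+1)!}{2\pi i}\int_\T\frac{(g-T_zg)(\ze)\,\overline{\th(\ze)}}{(\ze-z)^{n+2}}\,d\ze.$$
Indeed, this is Cauchy's formula with an extra term. That term integrates to zero, because $T_zg(\ze)\,\overline{\th(1/\bar\ze)}\,(\ze-z)^{-n-2}$ is bounded and analytic in $|\ze|>1$ and is $O(|\ze|^{-2})$ at infinity. By \eqref{eq:taylor},
$$|f^{(n+1)}(z)|\le C\|g\|\int_\T|\ze-z|^{\al-n-2}|d\ze|\le C\|g\|(1-|z|)^{\al-n-1}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The inclusions $\J_{k+1}\subset\J_k$ follow from Lemma \ref{lem:div}, and Corollary \ref{cor:F} shows that $\J_{n+1}=\F_B\subset\J_n$.

\smallskip{\it If {\rm(v)} fails, then so do {\rm(i)--(iv)}.} Suppose that $d_j\le C(1-|z_j|)$ for all $j$. Let $f\in\J_n$ and $g=fB^n$. The Taylor polynomial of $g$ at $z_j$ is a single term, $c_j(\ze-z_j)^n$. Apply \eqref{eq:taylor} with $w=z_j$ and $\ze=z_l$, where $l\ne j$. Since $g(z_l)=0$, taking the infimum over $l$ gives
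$$|c_j|\le Cd_j^{\al-n}\le C(1-|z_j|)^{\al-n}.$$
Using \eqref{eq:taylor} once more, we get $|g(\ze)|\le C|1-\bar z_j\ze|^\al$ on $\D$, with $C$ independent of $j$. Thus $M_f=M_g$ is bounded on $\{z_j\}$, and $f\in\F_B$ by Corollary \ref{cor:F}(2). Consequently $\J_n=\J_{n+1}=\F_B$. This is an ideal subspace, so (i)--(iv) are all false.

\smallskip{\it If {\rm(v)} holds, then so do {\rm(i)--(iv)}.} It is enough to find a function $f$ with
\begin{equation}\label{eq:goal}
f,\ fB,\ \dots,\ fB^n\in X\qquad\text{and}\qquad fB^{n+1}\notin X.
\end{equation}
Indeed, for $1\le k\le n$ the function $f_k=fB^{n-k}$ then lies in $\J_k\setminus\J_{k+1}$, while $Bf_k\in X\setminus\J_k$ and $|Bf_k|\le|f_k|$.

For $z\in E$, put $d(z)=\dist(z,E\setminus\{z\})$, so that $d(z_j)=d_j$. For distinct $z,w\in E$, both $d(z)$ and $d(w)$ are at most $|z-w|$. Hence the data
$$\ph_0=\dots=\ph_{n-1}=0,\qquad\ph_n(z)=d(z)^{\al-n}$$
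satisfy \eqref{eq:jet} with $C=1$. Let $g\in\Al$ interpolate them. Then $f:=g/B^n\in H^\infty$, and $f,fB,\dots,fB^n\in X$ by Lemma \ref{lem:div}.

If $fB^{n+1}$ were in $X$, then $M_g=M_f$ would be bounded on $\{z_j\}$, by Corollary \ref{cor:F}(3). We would have $|g|\le C(1-|z_j|)^\al$ on $\Delta(z_j,1-|z_j|)$, and Cauchy's estimate would give
$$d_j^{\al-n}=|g^{(n)}(z_j)|\le C(1-|z_j|)^{\al-n},$$
contrary to (v). This proves \eqref{eq:goal}, and with it the theorem.\qed

\section{Proof of Theorem \ref{thm:int}}

Put $N=n+1=\al$. The case where (v) fails is settled exactly as in Section 4, and \eqref{eq:goal} again implies (i), (ii$'$), (iii) and (iv). It remains to derive \eqref{eq:goal} from (v). The hypothesis now concerns values only, so the required function has to be constructed.

Let $Y$ be the Banach space of all $f$ with $\|f\|_Y:=\sum_{k=0}^n\|fB^k\|<\infty$. If no $f$ satisfies \eqref{eq:goal}, then $Y\subset\F_B$ by Corollary \ref{cor:F}(3). The Banach--Steinhaus theorem then gives
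$$|f(z_j)|\le C\|f\|_Y(1-|z_j|)^{N},\qquad f\in Y,\ j\in\N.$$
To contradict (v), we fix a zero $a=z_j$ with $d:=d_j\ge1-|a|$ and construct $f$ such that
\begin{equation}\label{eq:test}
\|f\|_Y\le C,\qquad|f(a)|\ge c\,d\,(1-|a|)^n.
\end{equation}
All constants in this section are independent of $j$, and $m$ is normalized Lebesgue measure on $\T$.

\smallskip{\it Step 1: a logarithmic integral.} By the open mapping theorem, there is $h\in H^\infty_1$, of norm at most $C$, with $h(a)=d$ and $h(z_l)=0$ for $l\ne j$. Write $B(z)=B_a(z)(z-a)/(1-\bar az)$ and $\Om=\Om(B_a,\eps_1)$. For $|z|\le1$, put
$$\de(z):=\inf_{w\in\Om}|1-\bar wz|,\qquad\tau:=\min(\de,d),\qquad u:=\log(d/\tau)\ge0.$$
Then $\tau$ is $1$-Lipschitz and $\de(z)\ge1-|z|$. Lemma \ref{lem:spread}, applied to $h$ and $B_a$ with exponent $1$, shows that $|h|\le C\de$. In particular, $\tau(a)\ge cd$.

Let $b=(1-\kappa d)a$, where the constant $\kappa\in(0,1/4)$ is so small that $|h(b)|\ge d/2$, and set $p(z)=1-\bar bz$. Then $1-|b|$ is comparable to $d$, and $|p(z)|$ is comparable to $d+|z-a|$. Hence $|h/p|\le C\tau/d$ on the closed disk, while $|h(b)/p(b)|\ge c$. The Poisson kernel at $b$ is $(1-|b|^2)/|p|^2$, so the subharmonicity of $\log|h/p|$ yields
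\begin{equation}\label{eq:log}
\int_\T\frac{u}{|p|^2}\,dm\le\frac Cd.
\end{equation}

\smallskip{\it Step 2: a Herglotz integral with displaced poles.} For $\ze\in\T$ let $\ze^*=(1+\tau(\ze))\ze$. For $z\in\D$ define
$$\psi(z):=\int_\T\frac{\ze^*+z}{\ze^*-z}\,u(\ze)\,dm(\ze),\qquad q(z):=\frac{|p(z)|}{\tau(z)}\ge c.$$
We have
$$|\ze^*-z|\ge\max(\tau(\ze),|\ze-z|)\ge\tau(z)/2,$$
and hence $|p(\ze)|\le|p(z)|+|\ze-z|\le Cq(z)|\ze^*-z|$. By \eqref{eq:log},
$$\int_\T\frac{u(\ze)}{|\ze^*-z|^2}\,dm(\ze)\le\frac{Cq(z)^2}{d}.$$
The real part of the kernel is $(|\ze^*|^2-|z|^2)/|\ze^*-z|^2>0$. At $z=a$ its numerator is at most $Cd$, and $q(a)\le C$. Using this, and differentiating under the integral sign, we get
\begin{equation}\label{eq:psi}
\Re\psi(a)\le C,\qquad|\psi^{(l)}|\le Cq^2\tau^{-l}\le C(q^3/|p|)^l\quad(1\le l\le N).
\end{equation}

We also claim that
\begin{equation}\label{eq:low}
64\pi\Re\psi(z)\ge u(z)-\log4,\qquad z\in\D.
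\end{equation}
This is clear if $\tau(z)\ge d/4$. Otherwise $1-|z|\le\tau(z)<1/2$. On the arc of length $\tau(z)$ centered at $z/|z|$ we have $|\ze-z|\le1-|z|+\tau(z)/2$, whence
$$u(\ze)\ge u(z)-\log4,\qquad|\ze^*-z|\le4\tau(z),$$
$$|\ze^*|^2-|z|^2\ge\tau(\ze)+1-|z|\ge\tau(z)/2.$$
Integrating over this arc alone gives \eqref{eq:low}.

\smallskip{\it Step 3: the test function.} Put
$$G:=d\,\big(d\,e^{-64\pi\psi}/p\big)^{3N}.$$
By \eqref{eq:low}, $|G|\le Cdq^{-3N}$. By \eqref{eq:psi}, $|G(a)|\ge cd$ and $|(\log G)^{(l)}|\le C(q^3/|p|)^l$ for $1\le l\le N$. It follows that
$$|G^{(l)}|\le C|G|\,(q^3/|p|)^l\le Cd\,|p|^{-l},\qquad0\le l\le N.$$
For $0\le k\le n$, the polynomial $Q_k(z)=(1-\bar az)^{n-k}(z-a)^k$ has degree at most $n$ and satisfies $|Q_k^{(s)}|\le C|p|^{n-s}$. Therefore
$$|(Q_kG)^{(N)}|\le Cd/|p|\le C,\qquad|Q_kG|\le C(|p|/q)^N\le C\de^N.$$
Thus $\|Q_kG\|\le C$, and $M_{Q_kG}\le C$ on $\Om$. Applying Lemma \ref{lem:mult} $k$ times, we obtain $\|Q_kGB_a^k\|\le C$.

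Now let $f=Q_0G$. Then $fB^k=Q_kGB_a^k$ and $f(a)=(1-|a|^2)^nG(a)$, so \eqref{eq:test} holds.\qed

\section{Proof of Theorem \ref{thm:fact}}

Take $\al=N=n+1$, and assume that $\th$ is nonconstant, the other case being trivial. By Corollary \ref{cor:F}, (a) is equivalent to $f\in\F_\th$, and so is (b). This last condition implies (d), since $|f(w)|\le M_f(w)(1-|w|^2)^\al$.

\smallskip(d)$\implies$(b). Let $w\in\Om(\th,\eps/2)$ and $t=1-|w|$. Because $|\th'(z)|\le1/(1-|z|)$, the disk $\Delta(w,\eps t/4)$ lies in $\Om(\th,\eps)$. By Lemma \ref{lem:local}, $M_f$ is bounded on $\Om(\th,\eps/2)$. Now iterate Lemma \ref{lem:mult}.

\smallskip The argument so far works for every $\al\in(n,n+1]$, so it also proves Theorem A for nonintegral $\al$. Since (b) clearly implies (c), one implication remains.

\smallskip(c)$\implies$(d). Let $g=f\th^{N+1}$. As $\bmoa$ is contained in the Bloch space, $|g^{(N+1)}(z)|\le C/(1-|z|)$. Let $w,\ze\in\D$ and $t=1-|w|$. We have $1-|w+s(\ze-w)|\ge(1-s)t$ for $0\le s\le1$. By the integral form of the remainder, $g(\ze)$ differs from its Taylor polynomial of degree $N$ at $w$ by at most $C|\ze-w|^{N+1}/t$. Put
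$$M^*(w):=t\,\sup_{\ze\in\D}\frac{|g(\ze)|}{|1-\bar w\ze|^{N+1}}=t\,\sup_{\ze\in\D}\frac{|f(\ze)|}{|1-\bar w\ze|^{N+1}}.$$
Then $M^*\le C$ at the zeros of $\th$. As in Lemma \ref{lem:local}, Cauchy's estimates give
$$M^*(w)\le C+Ct^{-N}\sup_{\Delta(w,t/4)}|g|.$$

We now repeat the proof of Lemma \ref{lem:spread} for $w\in\Om(\th,\eps)$. If $\th$ has a zero $a\in\Delta(w,t/2)$, then $t\le2(1-|a|)$ and $M^*(w)\le2^{N+2}M^*(a)$. If not, then $|g|\le C\eps^{1/3}t^NM^*(w)$ on $\Delta(w,t/4)$, whence $M^*(w)\le C+C\eps^{1/3}M^*(w)$. So $M^*$ is bounded on $\Om(\th,\eps)$ once $\eps$ is small enough. Since $|f(w)|\le CM^*(w)t^N$, this proves (d).\qed

\end{document}
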